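# Sharp asymptotics for cover times of interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurga and Todd bounded the expected δ-cover time of a piecewise expanding interval map, leaving a gap of at least a factor log(1/δ) in general. We close this gap under weaker hypotheses. The cover time equals an explicit functional of the invariant measure, up to an error of optimal order. We then answer two of their questions, on the existence of a limiting constant and on Manneville–Pomeau maps. For expanding maps with an absolutely continuous measure we also prove a Gumbel law and find the expected cover time up to o(1/δ).

## 1. Introduction

Let $f$ preserve a non-atomic Borel probability measure $\mu$ on a compact interval $I$, and let $\Lambda=\operatorname{supp}\mu$. The cover time $\tau_\delta(x)$ is the least $n\ge1$ such that every point of $\Lambda$ is within distance $\delta$ of $\{x,fx,\dots,f^{n-1}x\}$. This differs from the convention of [JT] by at most 1.

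A *δ-ball* is an interval $B(y,\delta)=(y-\delta,y+\delta)$ with $y\in\Lambda$. Let $M=M(\delta)$ be the least measure of a δ-ball. Throughout, $\ell=\log(1/\delta)$ and $\mathbb E=\mathbb E_\mu$.

### Previous results

Jurga and Todd [JT, Theorems 2.1 and 2.2] assume four conditions (a1)–(a4) on the potential, the quasi-Bernoulli property, ψ-mixing, and three geometric conditions. They prove that, for some $\varepsilon>0$,
$$
\frac{c}{M(\delta/\varepsilon)}\le \mathbb E\tau_\delta\le \frac{C\ell}{M(\varepsilon\delta)}. \tag{1.1}
$$
For Ahlfors $s$-regular Gibbs–Markov systems with two full branches they obtain $\mathbb E\tau_\delta\asymp\delta^{-s}\ell$, and they ask whether the ratio converges. They treat Manneville–Pomeau maps for $\alpha<1/2$ and ask about $\alpha\ge 1/2$. Their 2026 sequel [JT2] records that sharp asymptotics are still lacking for multifractal Gibbs measures, even with finitely many full branches.

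The other closest results are these.

* The almost sure limit of $\log\tau_\delta/\ell$ was found in [BJK] for the chaos game and in [Z] for ψ-mixing systems.
* For self-similar measures, Jurga and Morris [JM, Theorem 1.1, arXiv version] obtain the order $\ell/M$ in one regime. In the other they obtain a lower bound of order $(\log\ell)/M$ and an upper bound of order $(\log \ell)^2/M$.
* Peres and Yang [PY1, PY2] found the almost sure asymptotics of the largest gap in lacunary dilates. This gives $\tau_\delta\sim\ell/(2\delta)$ almost everywhere for multiplication by an integer modulo 1.
* Gumbel laws are classical for independent random arcs [Fl], and for the time to see all words of a given length in a uniform i.i.d. sequence (see [Mo]).

### Hypotheses

Let $d(x,y)$ be the μ-measure of the interval between $x$ and $y$. We assume that there are $C_0\ge2$ and $\theta\in(0,1)$ for which the following hold.

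**(M)** For all intervals $J,J'$, all $t\ge0$, $n\ge1$ and all Borel sets $A$, the set $E=J\cap f^{-t}J'$ satisfies
$$|\mu(E\cap f^{-(t+n)}A)-\mu(E)\mu(A)|\le C_0\theta^n\mu(A).$$

**(R)** For all $t\ge1$ and $p>0$, we have $\mu\{x:d(x,f^tx)\le p\}\le C_0^t\,p$.

Section 2 defines *piecewise expanding systems* and shows that they satisfy (M) and (R). They include every system satisfying just (a1)–(a4) of [JT].

### New results

Let $M_k(\delta)$ be the least $p$ for which there are $k$ pairwise disjoint δ-balls, each of measure at most $p$. The minimum is attained by compactness, and we put $M_k=\infty$ if there are no $k$ disjoint δ-balls. Define
$$
S=S(\delta)=\max_{k\ge1}\frac{\log(k+1)}{M_k(\delta)},\qquad \kappa=MS .
$$
There are at most $\min\{1/M,C/\delta\}$ disjoint δ-balls. Hence, for small δ,
$$\log2\le\kappa\le\min\{\log(1+1/M),\ \ell+C\}.$$

**Theorem A.** *Assume (M) and (R). There is $C$ such that, for all small δ,*
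$$
\mathbb E|\tau_\delta-S|\le \frac{C\log(2+\kappa)}{M},\qquad
\mu\Big(|\tau_\delta-S|>\frac{C\log(2+\kappa)}M\Big)\le \frac C{\kappa^{2}} .
$$
*Moreover $\mathbb E\tau_\delta\asymp S(\delta)$ always, and $\tau_\delta/S(\delta)\to1$ in $L^1$ whenever $\kappa\to\infty$.*

In particular, (1.1) is replaced by
$$\mathbb E\tau_\delta=S(\delta)+O\Big(\frac{\log\log(1/\delta)}{M(\delta)}\Big).$$
Formula (1.2) below shows that this error term cannot be improved.

**Example.** Take the Bernoulli measure with weights $(a,1-a)$, $a<1/2$, on the middle-third Cantor set. Put $\delta=3^{-n}$ and $\vartheta=a/(1-a)$. Then $M_k$ is the $k$-th smallest mass of an $n$-cylinder, so
$$S=a^{-n}\max_j\vartheta^j\log\Big(1+\sum_{i\le j}\binom ni\Big).$$
The logarithm is at most $1+j\log(n+1)$, and it is asymptotic to $j\log n$ for fixed $j\geq1$. Therefore
$$\mathbb E\tau_\delta\sim\big(\max_{j\ge1} j\vartheta^j\big)\frac{\log\log(1/\delta)}{M(\delta)}.$$
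Here neither side of (1.1) has the right order.

The next theorem answers the question about the limit, which can exist or fail to exist. A *cookie-cutter* is given by finitely many (at least two) maps $\varphi_i:[0,1]\to[0,1]$ with disjoint images and Hölder continuous derivatives satisfying $0<|\varphi_i'|<1$. The map $f$ has the branches $\varphi_i^{-1}$. Its repeller has dimension $s\in(0,1)$, and we take μ to be the Gibbs measure of $-s\log|f'|$. The system is *lattice* if $\log|f'|$ is cohomologous to a function with values in $a\mathbb Z$ for some $a>0$. For affine maps this means that all $\log|\varphi_i'|$ lie in one group $a\mathbb Z$.

**Theorem B.** *Assume (M) and (R).*

1. *If μ is Ahlfors $s$-regular, then $\mathbb E\tau_\delta\asymp\delta^{-s}\ell$ and $\tau_\delta/\mathbb E\tau_\delta\to1$ in $L^1$. No Markov property or full branch is needed.*
2. *If $d\mu=h\,dx$ and $h_*=\operatorname{ess\,inf}_Ih>0$, then $\tau_\delta/(\delta^{-1}\ell)\to1/(2h_*)$ in $L^1$ and almost everywhere.*
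3. *For a non-lattice cookie-cutter, $\tau_\delta/(\delta^{-s}\ell)\to s/D_*$ in $L^1$ and almost everywhere, where $D_*=\liminf_{\delta\to0}\delta^{-s}M(\delta)$. For an affine lattice cookie-cutter, $\mathbb E\tau_\delta/(\delta^{-s}\ell)$ does not converge.*

In the next theorem, $g$ is the reciprocal of the Jacobian of $f$ with respect to μ (see Section 2), and γ is Euler's constant.

**Theorem C.** *Let $(f,\mu)$ be a piecewise expanding system with $d\mu=h\,dx$, where $h$ has bounded variation and $h_*>0$. Suppose that $\sup g<1$, or that the branches are $C^1$ and $\inf|f'|>1$. For small δ let $b=b_\delta>1$ be the solution of*
$$b\int_Ie^{-bh(x)/h_*}\,dx=2\delta .$$
*Then $2h_*\delta\,\tau_\delta-b_\delta$ converges to the Gumbel law $\exp(-e^{-z})$, in distribution and with all moments. In particular,*
$$\mathbb E\tau_\delta=\frac{b_\delta+\gamma+o(1)}{2h_*\delta}.$$

For the doubling map this reads
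$$
\mathbb E\tau_\delta=\frac1{2\delta}\Big(\log\frac1{2\delta}+\log\log\frac1\delta+\gamma+o(1)\Big), \tag{1.2}
$$
whereas $S=(\ell+O(1))/(2\delta)$. For the Gauss map, $h/h_*=2/(1+x)$ and the integral is asymptotic to $2e^{-b}/b$. Hence
$$
\mathbb E\tau_\delta=\frac{\log 2}{\delta}\Big(\log\frac1\delta+\gamma+o(1)\Big).
$$

**Theorem D.** *Let $0<\alpha<1$. Let $f(x)=x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and $f(x)=2x-1$ on $[\frac12,1]$, with invariant probability measure $d\mu=h\,dx$. Then*
$$\mathbb E_{\rm Leb}\,\tau_\delta\sim\frac{\log(1/\delta)}{2h(1)\delta}.$$
*The same asymptotic holds for $\mathbb E_\mu\tau_\delta$ if $\alpha<1/2$. If $\alpha\ge1/2$, then $\mathbb E_\mu\tau_\delta=\infty$ for every $\delta<1/2$.*

Two cases are not settled here. When κ stays bounded, Theorem A gives the order but not the constant. We also do not treat the limit for nonlinear lattice cookie-cutters.

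**Sources of ideas.** The functional $S$ is modelled on Matthews' lower bound [Ma], and the concentration statement parallels Aldous's theorem for Markov chains [Al]. Condition (M) is a version of the dependence conditions of Dedecker and Prieur [DP]. Lemma 2 is an exponential hitting law in the tradition of [Ab], proved by an induction like that in the Lovász local lemma. Generic and exceptional targets are also treated separately in [PY2].

Below, δ is small. The constants $c,C>0$ depend only on the system and on fixed auxiliary parameters.

## 2. Piecewise expanding systems

Suppose that $f$ is continuous and strictly monotone on each member of a finite or countable family $\mathcal Z$ of disjoint open intervals whose union has full measure. A *$t$-cylinder* is a nonempty set $\bigcap_{i<t}f^{-i}Z_i$ with $Z_i\in\mathcal Z$.

Suppose also that $\mu(fA)=\int_Ag^{-1}d\mu$ for Borel sets $A\subset Z\in\mathcal Z$. Put $g_t=\prod_{i<t}g\circ f^i$. We call $(f,\mu)$ a *piecewise expanding system* if, with essential infima and suprema,
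$$
\inf_Zg>0\ \text{ for each }Z,\qquad \sum_Z\sup_Zg<\infty,\qquad \sup g_t\to0, \tag{2.1}
$$
and one of the following holds for some $\theta<1$.

* *Spectral gap.* The transfer operator $P$ of $(f,\mu)$ satisfies $\|P^nv-\int v\,d\mu\|_{BV}\le C\theta^n\|v\|_{BV}$.
* *Exponential ψ-mixing.* For $t$-cylinders $W$ and Borel sets $A$, we have $|\mu(W\cap f^{-(t+n)}A)-\mu(W)\mu(A)|\le C\theta^n\mu(W)\mu(A)$.

Assume (a1)–(a4) of [JT], with potential $\phi$ and conformal measure $m$. By [JT, §§2.1 and 2.6], which rest on [Ry], the density $\rho=d\mu/dm$ has bounded variation and is bounded below, and the transfer operator has a spectral gap on $BV$. It is also shown there that $\sum_Z\sup_Ze^\phi<\infty$ and $\sup e^{S_t\phi}\to0$, and (a1) gives $\inf_Z e^\phi>0$. Since $g=e^\phi\rho/(\rho\circ f)$, such systems are piecewise expanding.

Other examples are Hölder Gibbs measures of mixing expanding Markov maps with finitely many branches [Bo], including cookie-cutters. The Gauss map is another, with $g\le\frac12$ [IK].

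**Proposition.** *Piecewise expanding systems satisfy (M) and (R).*

*Proof.* With a spectral gap, (M) follows from the identity
$$\mu(E\cap f^{-(t+n)}A)=\int_AP^n(1_{J'}P^t1_J)\,d\mu,$$
because the functions $1_{J'}P^t1_J$ are uniformly bounded in $BV$.

In the ψ-mixing case, put $j=\lceil n/2\rceil$ and approximate $J,J'$ from inside and outside by unions of $j$-cylinders. This places $E$ between two unions of $(t+j)$-cylinders whose measures differ by at most $4\sup g_j$. That quantity decays exponentially by submultiplicativity, and (M) follows.

For (R), put $E_t(p)=\{x:d(x,f^tx)\le p\}$. Let $W$ be a $t$-cylinder with $\sup_Wg_t\le\frac12$. If $x,y\in E_t(p)\cap W$, then
$$d(f^tx,f^ty)\le2p+d(x,y)\le 2p+\tfrac12d(f^tx,f^ty).$$
Hence $d(x,y)\le4p\sup_Wg_t$. Such cylinders therefore contribute at most $4p(\sum_Z\sup_Zg)^t$ to $\mu(E_t(p))$. This proves (R) for all $t\ge t_1$, for some $t_1$.

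For $t<t_1$, only finitely many cylinders $W$ remain. On each of them $f^t$ is $K$-Lipschitz for $d$, for some $K$. Put $K'=\sum_{j<t_1}K^j$, and suppose that $x\in E_t(p)\cap W$ has $d$-distance more than $K'p$ from both ends of $W$. Inductively, $f^{jt}x\in W$ and $d(f^{jt}x,f^{(j+1)t}x)\le K^jp$ for $j<t_1$. Thus $x\in E_{tt_1}(K'p)$, and so $\mu(E_t(p)\cap W)\le Cp$. ∎

## 3. Avoidance probabilities

Put $\Phi=\sum_{n\ge1}C_0\theta^n$, and define
$$
A_n(U)=\bigcap_{0\le t<n}f^{-t}U^c,\qquad q_n(U)=\mu(A_n(U)),\qquad w_T(U,V)=\sum_{t=1}^T\mu(U\cap f^{-t}V).
$$
For $n\le0$ the set $A_n(U)$ is the whole space. Write $w_T(U)=w_T(U,U)$.

Let $\mathcal F$ be a family of intervals of measure at most $p$, with no point lying in more than $m$ of them. Then (R) gives
$$
\sum_{J\in\mathcal F}\mu(J\cap f^{-t}J)\le mC_0^tp,\qquad \sum_{J\in\mathcal F}w_T(J)\le2mC_0^Tp. \tag{3.1}
$$

**Lemma 1.** *There is $c_0>0$ such that, for all intervals $J$, Borel sets $A$ and $n\geq0$,*
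$$\mu(A_n(J)\cap f^{-n}A)\le2e^{-c_0n\mu(J)}\mu(A).$$

*Proof.* We may assume that $p=\mu(J)>0$ and $\mu(A)>0$. Put $m=\lceil(2\Phi+1)/p\rceil$, $X=\sum_{t<m}1_J\circ f^t$ and $\nu=\mu(\,\cdot\mid f^{-m}A)$.

By (M), $\mathbb E_\nu X\ge mp-\Phi\ge mp/2$. For $s<t<m$, (M) also gives
$$\nu(f^{-s}J\cap f^{-t}J)\le(p+C_0\theta^{t-s})\,\nu(f^{-t}J).$$
Thus $\mathbb E_\nu X^2\le(1+2mp+2\Phi)\mathbb E_\nu X\le3mp\,\mathbb E_\nu X$. By Cauchy–Schwarz, $\nu(X>0)\ge1/6$.

So $\mu(A_m(J)\cap f^{-m}A)\le\frac56\mu(A)$ for every $A$. Iterate this $\lfloor n/m\rfloor$ times. ∎

**Lemma 2.** *For each $r$ there is $p_r>0$ with the following property. If $U$ is a union of at most $r$ intervals and $\mu(U)\le p\le p_r$, then for all $n,T\ge0$,*
$$
-np^{3/2}\le\log q_n(U)+n\mu(U)\le n\big(w_T(U)+r\Phi\theta^Tp+p^{3/2}\big).
$$

*Proof.* Choose $L=O(\log(1/p))$ with $\theta^L\le p^2$, and drop $U$ from the notation. By invariance, $q_n-q_{n+1}=\mu(U\cap f^{-1}A_n)$. Since $f^{-1}A_n\subset f^{-(L+1)}A_{n-L}$, condition (M) gives
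$$
q_n-q_{n+1}\le(\mu(U)+rC_0p^2)\,q_{n-L}\le2p\,q_{n-L}. \tag{3.2}
$$

We claim that $q_{n+1}\ge(1-4p)q_n$ for all $n$. If this holds for all smaller indices, then $q_{n-L}\le(1-4p)^{-L}q_n\le2q_n$, and (3.2) gives the claim for $n$. It follows that
$$
q_n\le q_{n-L}\le q_{n-2L}\le(1+CLp)q_n. \tag{3.3}
$$

A point of $U\cap f^{-(L+1)}A_{n-L}$ outside $f^{-1}A_n$ lies in $U\cap f^{-t}U\cap f^{-(2L+1)}A_{n-2L}$ for some $1\le t\le L$. Hence, by (M),
$$
q_n-q_{n+1}\ge(\mu(U)-rC_0p^2)\,q_{n-L}-(w_L+Lr^2C_0p^2)\,q_{n-2L}. \tag{3.4}
$$

Condition (M) also gives $w_L\le w_T+Lp^2+r\Phi\theta^Tp$. Taking $T=0$ shows that $w_L\le Cp$. Now (3.2)–(3.4) yield
$$\mu(U)-w_L-CLp^2\le1-q_{n+1}/q_n\le\mu(U)+CLp^2 .$$
The middle term lies in $[0,4p]$, so it differs from $-\log(q_{n+1}/q_n)$ by $O(p^2)$. Sum over $n$ and use $Lp^2=o(p^{3/2})$. ∎

## 4. Proof of Theorem A

### Upper bound

Put $R=\lceil20+\kappa\rceil$ and $\eta=M/R$. Cut $\mathbb R$ into consecutive intervals of measure η, called atoms, and a final remainder of smaller measure. For a δ-ball $B$, let $J(B)$ be the union of the atoms contained in $B$. Then
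$$\mu(J(B))\ge\mu(B)-2\eta\ge(1-2/R)\mu(B).$$

Let $\mathcal F_l$ be the set of intervals $J(B)$ that consist of exactly $l$ atoms. It is empty unless $l\ge R/2$, and each point lies in at most $l$ of its members. We have
$$\mu(\tau_\delta>n)\le\sum_l\sum_{J\in\mathcal F_l}q_n(J).$$

Let $u\ge1$ and $n\ge(1+8/R)S+u/M$. Choose $T=O(\log R)$ with $\Phi\theta^T\le1/R$. We shall use that, for fixed $c>0$,
$$
\sum_{l\ge R/2}l\,e^{-cul/R}\le CR^2e^{-cu/4}. \tag{4.1}
$$
We split the intervals into three types.

*Intervals with $\mu(J)>M^{1/2}$.* There are at most $\eta^{-2}$ of them. By Lemma 1 they contribute at most $2R^2M^{-2}\exp(-c_0uM^{-1/2})\le R^2e^{-u}$.

*Intervals with $w_T(J)>\mu(J)/R$.* By (3.1), $\mathcal F_l$ contains at most $2lRC_0^T\le lR^C$ of them. By Lemma 1 and (4.1) they contribute at most $R^Ce^{-cu}$.

*The remaining intervals.* For these, $\mu(J)^{1/2}\le M^{1/4}\le1/R$. Lemma 2 gives
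$$q_n(J)\le\exp\big(-(1-3/R)\,n\mu(J)\big).$$

List the cells $[i\delta,(i+1)\delta)$ that meet Λ as $D_1,D_2,\dots$, so that $m_j=\inf_{y\in D_j\cap\Lambda}\mu(B(y,\delta))$ is nondecreasing. Among the first $j$ cells, at least $j/3$ have the same value of $i$ modulo 3. Balls centred in different such cells are disjoint. Hence $M_{\lceil j/3\rceil}\le m_j$, and the definition of $S$ gives
$$e^{-Sm_j}\le3/j.$$

Let $J=J(B)\in\mathcal F_l$ be of the third type, with $B$ centred in $D_j$. Since $(1-3/R)(1-2/R)(1+8/R)\ge1+1/R$, we obtain
$$q_n(J)\le(3/j)^{1+1/R}e^{-ul/(2R)}.$$
All balls centred in $D_j$ contain its left endpoint. So, for given $j$ and $l$, there are at most $l+2$ such intervals $J$. Since $\sum_j(3/j)^{1+1/R}\le CR$, (4.1) bounds their total contribution by $CR^3e^{-cu}$.

Since $S/R\le1/M$, we have proved that
$$\mu\big(\tau_\delta>S+(9+u)/M\big)\le R^Ce^{-cu}\qquad(u\ge1).$$
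Taking $u$ to be a large multiple of $\log R$ gives the probability bound for upward deviations. Integrating beyond that value gives $\mathbb E(\tau_\delta-S)^+\le C(\log R)/M$.

### Lower bound

If κ is below any fixed constant, both estimates for downward deviations are trivial, because $S=\kappa/M$. So assume that κ is large.

Let $k$ attain the maximum defining $S$. Put $p=M_k$ and $v=\log(k+1)=Sp\ge\kappa$. Choose disjoint δ-balls $B_1,\dots,B_k$ of measure at most $p$. Since $v\le\log(1+1/M)$ and $p=vM/\kappa$, we have $p\to0$, and $p^{1/2}\le v^{-3}$ for small δ.

Choose $T=O(\log v)$ with $\theta^T\le v^{-3}$. Call a pair $(i,j)$ *bad* if $i=j$ or $w_T(B_i\cup B_j)>pv^{-3}$. By (3.1) and disjointness,
$$\sum_{i\ne j}w_T(B_i\cup B_j)\le2k\sum_iw_T(B_i)+2\sum_{i,j}w_T(B_i,B_j)\le(4C_0^T+2T)kp.$$
So there are at most $kv^a$ bad pairs, for a constant $a$. Put
$$n=\Big\lfloor\frac{v-(a+2)\log v}p\Big\rfloor,\qquad X=\sum_{i=1}^k\frac{1_{A_n(B_i)}}{q_n(B_i)}.$$
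Then $\mathbb EX=k$ and
$$\mathbb EX^2=\sum_{i,j}\frac{q_n(B_i\cup B_j)}{q_n(B_i)\,q_n(B_j)}.$$

We apply Lemma 2, noting that $np\le v$. A pair that is not bad contributes at most $1+Cv^{-2}$. Every pair contributes at most $1/q_n(B_j)\le Ce^{np}\le Ckv^{-a-2}$. Hence $\mathbb EX^2\le k^2(1+Cv^{-2})$, and Chebyshev's inequality gives
$$\mu(\tau_\delta\le n)\le\mu(X=0)\le Cv^{-2}\le C\kappa^{-2}.$$
Also
$$S-n\le1+CS\frac{\log v}{v}\le1+CS\frac{\log\kappa}\kappa\le\frac{C\log\kappa}M .$$
This proves the probability bound. It also gives
$$\mathbb E(S-\tau_\delta)^+\le S-n+CS\kappa^{-2}\le C(\log\kappa)/M.$$

Finally, $\mu(\tau_\delta\le n)\le nM$ for every $n$, so $\mathbb E\tau_\delta\ge1/(2M)$. Together with the upper bound, this gives $\mathbb E\tau_\delta\asymp S$ when κ is bounded. For large κ, the remaining claims follow from $\mathbb E|\tau_\delta/S-1|\le C\log(2+\kappa)/\kappa$. ∎

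## 5. Proof of Theorem B

We shall see that in every case $M\asymp\delta^s$ and $\kappa\asymp\ell$, with $s=1$ in part 2. Theorem A then gives $\tau_\delta/S\to1$ in $L^1$.

By Borel–Cantelli, it also gives almost sure convergence along $\delta_j=e^{-\epsilon j}$ for each $\epsilon>0$. If $S/(\delta^{-s}\ell)$ converges, the monotonicity of $\tau_\delta$ extends this to $\delta\to0$. So it suffices to study $S$.

**Part 1.** All δ-balls have measure $\asymp\delta^s$, and the largest disjoint family has $\asymp\delta^{-s}$ members. Hence $S\asymp\delta^{-s}\ell$.

**Part 2.** We have $M\ge h_*\delta$. Of three disjoint δ-balls, the middle one lies in $I$, so $M_k\ge2h_*\delta$ for $k\ge3$. Thus $S\le(1+o(1))\ell/(2h_*\delta)$.

Conversely, tile $I$, apart from a remainder, by intervals of length $2\delta$. The averages of $h$ over the tiles converge to $h$ in $L^1$. So at least $c_\epsilon/\delta$ tiles have measure at most $2\delta(h_*+\epsilon)$. This gives the matching lower bound.

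**Part 3.** For a word $\omega=i_1\dots i_n$, write $\varphi_\omega=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$. We use the following standard facts ([Bo], [Fa, Chapters 4–5]).

* The measure μ is Ahlfors $s$-regular, and $d\mu=\rho\,dm$ with ρ positive and continuous, where $m(\varphi_\omega A)=\int_A|\varphi_\omega'|^sdm$.
* The functions $\log|\varphi_\omega'|$ are uniformly Hölder.
* We have $\operatorname{dist}(\varphi_\omega\Lambda,\Lambda\setminus\varphi_\omega\Lambda)\ge c\sup|\varphi'_\omega|$.

Counting disjoint balls gives
$$
S\le(s\ell+C)/M, \tag{5.1}
$$
so $\limsup S/(\delta^{-s}\ell)\le s/D_*$.

Put $D(y,r)=r^{-s}\mu(B(y,r))$ and fix $\epsilon>0$. Choose $y\in\Lambda$ and a very small $r$ with $D(y,r)\le(1+\epsilon)D_*$. Let $\omega_0$ be a long initial word of the address of $y$. Let $\Omega_\delta$ be the set of words ω that begin with $\omega_0$ and satisfy
$$(1+\epsilon)\delta\le r|\varphi_\omega'(y)|<(1+\epsilon)^2\delta.$$

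For $\omega\in\Omega_\delta$, separation and distortion give $B(\varphi_\omega y,\delta)\cap\Lambda\subset\varphi_\omega(B(y,r)\cap\Lambda)$. The density ρ is almost constant on $(B(y,r)\cap\Lambda)\cup\varphi_{\omega_0}\Lambda$. Therefore
$$\mu(B(\varphi_\omega y,\delta))\le(1+\epsilon)|\varphi_\omega'(y)|^s\mu(B(y,r))\le(1+\epsilon)^4D_*\delta^s.$$
Distinct words of equal length give disjoint balls, and only $O(\ell)$ lengths occur. Hence
$$
S\ge\frac{\log\#\Omega_\delta-O(\log\ell)}{(1+\epsilon)^4D_*\delta^s}. \tag{5.2}
$$

*Non-lattice case.* Apply Lalley's renewal theorem [La, Theorem 1] to the positive, Hölder, non-lattice function $\log|f'|$, with the indicator of the cylinder $\omega_0$ as weight. It states that the number of words ω beginning with $\omega_0$ and satisfying $|\varphi'_\omega(y)|\ge e^{-t}$ is asymptotic to $Ce^{st}$, with $C>0$. Thus $\#\Omega_\delta\asymp\delta^{-s}$. Since ε is arbitrary, (5.2) gives $S/(\delta^{-s}\ell)\to s/D_*$.

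*Affine lattice case.* Consider the extensions ω of $\omega_0$ at which $|\varphi_\omega'|$ first drops below $e^{-t}$. They satisfy $|\varphi'_\omega|\asymp e^{-t}$ and $\sum|\varphi_\omega'|^s=|\varphi_{\omega_0}'|^s$, so there are $\asymp e^{st}$ of them. By pigeonholing, $\#\Omega_\delta\ge c\delta^{-s}$ along some sequence $\delta\to0$.

Hence $\limsup S/(\delta^{-s}\ell)=s/D_*$. By (5.1), the limit can exist only if $\delta^{-s}M(\delta)\to D_*$. Suppose that this happens.

By self-similarity, there is $r_0>0$ such that $D(\varphi_iy,|\varphi_i'|r)=D(y,r)$ for all $i$, $y\in\Lambda$ and $r\le r_0$. This has two consequences.

* Every value of $D$ on $\Lambda\times(0,r_0]$ recurs at arbitrarily small radii. So $D\ge D_*$ on this set.
* Any pair $(y,r)$ with small $r$ can be replaced by one with $r\in[cr_0,r_0/2]$, without changing $D(y,r)$ or $\log r\bmod a$.

Fix $t\in\mathbb R$ and take balls of least measure at the radii $e^{t-aj}$, $j\to\infty$. By compactness we obtain a minimiser $(y,r)$ with $D(y,r)=D_*$, $r\le r_0/2$ and $\log r\equiv t\pmod a$. Since $t$ is arbitrary, the set of radii of such minimisers is not Lebesgue null.

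Now consider any such minimiser. One of the points $y\pm r$ lies in Λ, since otherwise a small increase of $r$ would decrease $D$. Say $z=y+r\in\Lambda$; the other case is symmetric.

Suppose that points $z'\in\Lambda$ accumulate at $z$ from the left. With $u=2(z-z')$, Ahlfors regularity at $z'$ gives
$$\mu(B(y,r-u))\le\mu(B(y,r))-cu^s.$$
Since $s<1$, this implies $D(y,r-u)<D_*$ for small $u$, which is impossible.

So $z$ is one of the countably many endpoints of gaps of Λ. The radius $r=|z-y|$ therefore lies in a fixed countable union of isometric copies of Λ. That union is Lebesgue null, a contradiction. ∎

## 6. Proof of Theorem C

Put
$$p=2h_*\delta,\qquad T=\lceil\ell^2\rceil,\qquad w=w_T,\qquad \xi=e^{-\sqrt\ell}.$$
Note that $\xi=\delta^{o(1)}$, while $\xi\ell^j\to0$ for every $j$. Let $\beta<1$ be $\sup g$ or $\sup 1/|f'|$, according to which hypothesis holds. Put $\sigma=\min\{\frac12,\frac{\log(1/\theta)}{2\log C_0}\}$ and fix $0<\epsilon<\min\{\sigma,(1-\beta)/4\}$.

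Let $\Psi(u)=u\int_Ie^{-uh/h_*}dx$. This function is strictly decreasing for $u>1$. As $u\to\infty$,
$$
\frac{\int he^{-uh/h_*}dx}{\int e^{-uh/h_*}dx}\to h_*,\qquad\text{and hence}\qquad(\log\Psi)'(u)\to-1. \tag{6.1}
$$
In particular, $b\sim\ell$.

Below, $n$ is an integer such that $z=np-b$ satisfies $|z|\le2\sqrt\ell$, and all estimates are uniform in such $n$. Thus $e^{-np}=\delta^{1+o(1)}$. If $U$ is a union of boundedly many intervals of length $O(\delta)$, Lemma 2 gives
$$
-\xi\le\log q_n(U)+n\mu(U)\le nw(U)+\xi. \tag{6.2}
$$

### Step 1: two gaps are much less likely than one

**Lemma 3.** *There are $c_1>0$ and sets $X_\delta$, each covered by $O(1)$ intervals of length δ, with the following properties. Call an interval $J\subset I$ regular if $|J|\le3\delta$ and $J\cap X_\delta=\emptyset$.*

*(a) If $J$ is regular, then $w(J)\le\epsilon p$.*

*(b) If $J,J'$ are disjoint regular intervals of equal length $(2+o(1))\delta$, then*
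$$\mu(J\cup J')-w(J\cup J')\ge(1+c_1)p.$$

*Proof.* Let $|J|,|J'|\le3\delta$. By (M), there is $t_0$ such that the terms with $t>t_0$ contribute at most $\epsilon p/2$ to $w(J,J')$.

For a $t$-cylinder $W$ we have $\mu(W\cap f^{-t}J')\le\mu(J')\sup_Wg_t$. By (2.1), there is therefore a finite set $\mathcal Z_0\subset\mathcal Z$ such that the cylinders of length at most $t_0$ using a symbol outside $\mathcal Z_0$ contribute at most $\epsilon p/2$ in total.

Let $\mathcal W$ be the finite set of cylinders of length at most $2t_0$ with all symbols in $\mathcal Z_0$. A *link* from $J$ to $J'$ is a cylinder $W\in\mathcal W$ of length $t\le t_0$ for which $Q=J\cap W\cap f^{-t}J'$ is nonempty. Thus $w(J,J')$ is at most $\epsilon p$ plus the sum of $\mu(Q)$ over the links.

Let $K\ge1$ be a common Lipschitz constant of the maps $f^t|_W$, where $W\in\mathcal W$ has length $t$. Let $X'$ consist of the endpoints of these cylinders together with the sets
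$$\{x\in W:|f^tx-x|\le6K\delta\}.$$
Each of these sets has diameter $O(\delta)$, because $f^t|_W$ expands either $d$ or the Euclidean metric by at least $1/\beta$, and the two metrics are comparable. Let $X_\delta$ be the closed $3K\delta$-neighbourhood of $X'$.

Let $J,J'$ be regular. A link $W$ of length $t$ from $J$ to $J'$ contains $J$, and $f^tJ$ lies within $3K\delta$ of $J'$. Three configurations are impossible.

* *A link from $J$ to itself.* It would give a point of $J\cap X'$. This proves (a).
* *Two links from $J$ to $J'$.* Both contain $J$, so their lengths differ, say $t<t'$. Take $x\in J$ with $f^{t'}x\in J'$. Then $y=f^tx$ is within $3K\delta$ of $J'$, and $|f^{t'-t}y-y|\le6K\delta$. So $y\in X'$, contradicting the regularity of $J'$.
* *Links in both directions*, of length $t$ from $J$ and of length $t'$ from $J'$. Take $x\in J'$ with $f^{t'}x\in J$. Then $|f^{t+t'}x-x|\le6K\delta$, so $x\in J'\cap X'$.

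So there is at most one link between $J$ and $J'$, say from $J$ to $J'$. If there is none, put $Q=\emptyset$. Then $w(J\cup J')\le4\epsilon p+\mu(Q)$.

By hypothesis, either $\mu(Q)\le\beta\mu(J')$, or $Q$ is a subset of $J$ of length at most $\beta|J|$. In both cases
$$\mu(J)+\mu(J')-\mu(Q)\ge(2-\beta)h_*|J|.$$
Since $2-\beta-4\epsilon>1$, (b) follows. ∎

### Step 2: counting gaps

Divide $I$ into $\lceil\ell^2/\delta\rceil$ consecutive intervals $a_i$ of equal length Δ. Let $k$ be one of the two integers $k^\pm=\lfloor2\delta/\Delta\rfloor\pm1$. Let $J_i$ be the union of the $k$ intervals following $a_i$, when they exist, and put $V_i=a_i\cup J_i$. Each point lies in $O(\ell^2)$ of the sets $V_i$.

Let $E_i$ be the event that the first $n$ orbit points meet $a_i$ and miss $J_i$. Put $N=N^\pm=\sum_i1_{E_i}$.

If $N^+\ge1$, an interval of length greater than $2\delta$ is missed, so $\tau_\delta>n$. Conversely, suppose that $\tau_\delta>n$ and that both end intervals of $I$ of length δ are visited. The nearest orbit point to the left of an uncovered point then shows that $N^-\ge1$. By Lemma 1,
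$$
\mu(N^-=0)-o(1)\le\mu(\tau_\delta\le n)\le\mu(N^+=0). \tag{6.3}
$$

Call $i$ *good* if $V_i$ is regular and $w(V_i)\le\xi\delta$. By (3.1) and (M), for every $t\geq1$,
$$\sum_i\mu(V_i\cap f^{-t}V_i)\le C\ell^2\min\{C_0^t\delta,\ \delta+\theta^t\}\le C\ell^2\delta^\sigma.$$
Only $O(\ell^2)$ of the $V_i$ are irregular. Hence at most $\delta^{\sigma-1-o(1)}$ indices are not good.

For irregular $V_i$, Lemma 1 gives $q_n(J_i)\le\delta^c$. For regular $V_i$, Lemma 3(a) and (6.2) give $q_n(J_i)\le\delta^{1-\epsilon-o(1)}$. Put $N'=\sum_{i\text{ good}}1_{E_i}$. Since $\epsilon<\sigma$,
$$
\mathbb E(N-N')\to0. \tag{6.4}
$$

Put $\pi_i=e^{-n\mu(J_i)}(1-e^{-n\mu(a_i)})$ and $\lambda=\sum_{i\text{ good}}\pi_i$. Note that $n\mu(a_i)\asymp1/\ell$.

Since $h$ has bounded variation, its oscillation on $V_i$ is at most $\ell^{-2}$ for all but $O(\ell^4)$ indices. When the oscillation is this small,
$$\pi_i=(1+o(1))\,n\int_{a_i}he^{-2n\delta h}\,dx.$$
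For every index, both $\pi_i$ and $n\int_{a_i}he^{-2n\delta h}dx$ are at most $\delta^{1-o(1)}$. So all the discarded indices contribute $O(\delta^c)$ to either sum. By (6.1) and $\Psi(b)=2\delta$,
$$
\lambda=(1+o(1))\frac{\Psi(b+z)}{2\delta}=(1+o(1))\,e^{-(1+o(1))z}. \tag{6.5}
$$
In particular, $\lambda=\delta^{o(1)}$.

### Step 3: factorial moments

We show that, for each fixed $r$,
$$
\mathbb E\big[N'(N'-1)\cdots(N'-r+1)\big]=(1+O(\xi^{1/2}))\lambda^r. \tag{6.6}
$$

Join distinct good indices $i,j$ by an edge if $V_i\cap V_j\ne\emptyset$ or $w(V_i,V_j)+w(V_j,V_i)>\xi\delta$. Since
$$\sum_j\big(w(V_i,V_j)+w(V_j,V_i)\big)\le C\ell^2T\mu(V_i),$$
all degrees are at most $\delta^{-o(1)}$. Consider $r$-tuples of distinct good indices.

*Tuples spanning no edge.* Let $U$ be the union of the corresponding $J_i$ and any of the corresponding $a_i$. Then $w(U)\le r^2\xi\delta$, so $q_n(U)=(1+O(\xi\ell))e^{-n\mu(U)}$ by (6.2). Inclusion–exclusion gives
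$$\mu\Big(\bigcap E_i\Big)=\prod\pi_i+O(\xi\ell)\prod e^{-n\mu(J_i)}=(1+O(\xi\ell^{r+1}))\prod\pi_i .$$
The sum of $\prod\pi_i$ over these tuples differs from $\lambda^r$ by at most $r^2\lambda^{r-1}\delta^{-o(1)}\max_i\pi_i\le\delta^{1-o(1)}$.

*Tuples spanning an edge.* If $V_i\cap V_j\neq\emptyset$ and $i<j$, then $a_j\subset J_i$, so $E_i\cap E_j=\emptyset$. We may therefore assume that the $V_i$ are disjoint.

The number of tuples spanning a graph with $m$ components is at most $\delta^{-m-o(1)}$. Choose the two ends of one edge, and one index from each other component. Let $U$ be the union of the corresponding $m+1$ intervals $J_i$. By Lemma 3(b) and goodness,
$$\mu(U)-w(U)\ge(m+c_1-o(1))p.$$
So $q_n(U)\le\delta^{m+c_1-o(1)}$ by (6.2). These tuples contribute at most $\delta^{c_1-o(1)}$ in total, which proves (6.6).

If $z\to z_0$, then (6.4)–(6.6) and the method of moments show that both $N^+$ and $N^-$ converge in law to a Poisson variable of mean $e^{-z_0}$. By (6.3), $\Gamma=p\tau_\delta-b$ converges to the Gumbel law.

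### Step 4: tails

By Chebyshev's inequality and (6.6),
$$\mu(\tau_\delta\le n)\le C/\lambda+C\xi^{1/2}.$$
With (6.5), this gives $\mu(\Gamma\le-u)\le Ce^{-u/2}$ for $0\le u\le\sqrt\ell$. Since $\Gamma\ge-2\ell$, it follows that $\mu(\Gamma\le-u)\le Ce^{-\sqrt u/3}$ for all $u\ge0$.

For the upper tail take $n=\lfloor b/p\rfloor$. Partition $I$ into intervals $D$ of length between $\delta/2$ and δ. Let $F_D$ be the event that some $y\in D$ is at distance more than δ from the first $n$ orbit points.

All but $O(1)$ of the intervals $D$ are at distance more than $10\delta$ from $X_\delta\cup\partial I$. For these, $F_D$ implies one of two alternatives.

* There is an orbit point in $[y-5\delta,y]$. Then $E_i$ occurs, with $k=k^-$, for some $a_i$ within $5\delta$ of $D$.
* The interval of length $4\delta$ immediately to the left of $D$ is missed. By Lemma 3(b) and (6.2), this has probability at most $\delta^{1+c_1-o(1)}$.

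Hence $\sum_D\mu(F_D)\le C+C\,\mathbb EN^-\le C$.

If $\tau_\delta(x)>m+n$, then $x\in A_m(D)\cap f^{-m}F_D$ for some $D$. Lemma 1 therefore gives $\mu(\tau_\delta>m+n)\le Ce^{-cm\delta}$. That is, $\mu(\Gamma>u)\le Ce^{-cu}$.

The two tail bounds are uniform in δ, so all moments converge. The Gumbel law has mean γ. ∎

## 7. Proof of Theorem D

Let $Y=[\frac12,1]$ and $\mu_Y=\mu(\,\cdot\mid Y)$. Let $H$ be the first return time to $Y$, $F=f^H$ the return map, and $H_n$ the time of the $n$-th return. Put $e(x)=\min\{t\ge0:f^tx\in Y\}$.

We use the following standard facts ([LSV], [JT, §7.3]).

* The density $h$ is positive, continuous and nonincreasing on $(0,1]$.
* The map $F$ has full branches and bounded distortion, and $(F,\mu_Y)$ is a piecewise expanding system.
* Both $\mu_Y(H>t)$ and $\mathrm{Leb}(e>t)$ are $\asymp t^{-1/\alpha}$, while $\mu(e>t)\asymp t^{1-1/\alpha}$.

Thus $e$ is always Lebesgue integrable, and it is μ-integrable exactly when $\alpha<1/2$. Since $\tau_\delta\ge e$ for $\delta<1/2$, the last assertion of the theorem follows.

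Let ν be Lebesgue measure, or μ if $\alpha<1/2$. Put $\pi(x)=f^{e(x)}x$. By the tower representation of μ and bounded distortion, for $A\subset Y$,
$$\mu(\pi^{-1}A)=\mu(A)+\sum_t(t-1)\,\mu(\{H=t\}\cap F^{-1}A)\le C\mu(A).$$
Since $\mathrm{Leb}\le C\mu$, we get $\pi_*\nu\le C\mu_Y$.

Put $n=\lfloor\mu(Y)\ell/(2h(1)\delta)\rfloor$. By Theorem B(2), the cover time of $(F,\mu_Y)$ divided by $n$ tends to 1 in probability. Below, the results of Section 3 are applied to $(F,\mu_Y)$.

**Lower bound.** With probability tending to 1, the first $\lfloor(1-\epsilon)n\rfloor$ points of the $F$-orbit of $\pi x$ visit $[\frac12,\frac12+\delta]$ but are not δ-dense in $Y$. They then leave a point of $[\frac12+\delta,1]$ uncovered, and orbit points outside $Y$ cannot cover it. So $\tau_\delta(x)\ge H_{\lfloor(1-\epsilon)n\rfloor}(\pi x)$. The ergodic theorem and Kac's formula give $\liminf\mathbb E_\nu\tau_\delta/n\ge1/\mu(Y)$.

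**Covering $[0,\frac12]$.** We show that the first $n$ excursions from $Y$ are δ-dense in $[0,\frac12]$ with probability tending to 1.

Let $f_0,f_1$ be the left and right branches of $f$, and put $\psi_j=f_1^{-1}f_0^{-j}$ on $[0,\frac12]$. By invariance,
$$h=\sum_{j<r}(h\circ\psi_j)\,\psi_j'+(h\circ f_0^{-r})(f_0^{-r})'.$$
Every term is nonincreasing, since the maps are increasing and concave. The last term has integral $\mu(f_0^{-r}[0,\frac12])\to0$, so it tends to 0 at the point $\frac12$. Invariance at the point 1 gives $h(\frac12)=(1+\frac\alpha2)h(1)$. We can therefore fix $r$ such that
$$
\sum_{j<r}(h\circ\psi_j)\,\psi_j'\ge(1+\tfrac\alpha4)h(1)\quad\text{on }[0,\tfrac12]. \tag{7.1}
$$

If the $F$-orbit visits $\psi_jB$, where $B\subset(0,\frac12)$, then that excursion visits $B$. By Lemma 1, the intervals $(0,\delta)$ and $(\frac12-\delta,\frac12)$ are therefore visited with probability tending to 1. It remains to visit all the intervals
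$$B=(i\epsilon\delta,\ i\epsilon\delta+(2-\epsilon)\delta)\subset(0,\tfrac12),\qquad i\in\mathbb Z,$$
where $\epsilon>0$ is small and fixed. Choose $\frac12<\zeta<\frac1{1+\alpha}$, and attach a set $U$ to each $B$ as follows.

* If $B\subset[\delta^\zeta,\frac12)$, put $U=\bigcup_{j<r}\psi_jB$. The union is disjoint, because $f(x)-x>2\delta$ on $B$. By (7.1), $n\mu_Y(U)\ge(1+\frac\alpha4-\epsilon)\ell$.
* For the other $O(\delta^{\zeta-1})$ intervals, put $U=\psi_0B$. Then $n\mu_Y(U)\ge(\frac12-\epsilon)\ell$.

On $(0,\frac12)$ the map $F\circ\psi_j$ does not depend on $j$, and $\psi_j'\asymp1$ for $j<r$. Hence, for $t\ge1$ and $j,j'<r$,
$$\mu_Y(\psi_jB\cap F^{-t}\psi_{j'}B)\le C\mu_Y(\psi_{j'}B\cap F^{-t}\psi_{j'}B).$$

Fix $T$ with $\theta^T\le\epsilon$. By (3.1), $\sum_Bw_T(U)=O(\delta)$. So $w_T(U)\le\epsilon\delta$ for all but $O(1)$ intervals $B$. Apply Lemma 1 to the exceptions and Lemma 2 to the rest. The probability of missing some $B$ is
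$$O\big(\delta^c+\delta^{\alpha/4-C\epsilon}+\delta^{\zeta-1/2-C\epsilon}\big),$$
where $C$ does not depend on ε. This tends to 0 if ε is small.

**Upper bound.** Let $N$ be the number of excursions needed for the orbit to be δ-dense in $[0,1]$. We have shown that $\mu_Y(N>(1+\epsilon)n)\to0$ for every $\epsilon>0$. Since $\tau_\delta\le H_N$ on $Y$, the variable $(\tau_\delta/n-1/\mu(Y))^+$ tends to 0 in $\mu_Y$-probability.

Partition each half of $[0,1]$ into intervals of length between $\delta/2$ and δ. Apply Lemma 1 to those in $Y$ and to the $\psi_0$-images of the others. This gives $\mu_Y(N>jn)\le C\delta^{cj-1}$.

We have $H\in L^q(\mu_Y)$ for some $q>1$. For a large fixed $K$, Hölder's inequality gives
$$\mathbb E_{\mu_Y}[H_N;\,N>Kn]\le\sum_{j\ge K}(j+1)n\|H\|_q\,\mu_Y(N>jn)^{1-1/q}=o(n).$$
Also $H_{Kn}/n$ is bounded in $L^q$. So the convergence above holds in $L^1(\mu_Y)$.

Finally, $\tau_\delta\le e+\tau_\delta\circ\pi$, $\mathbb E_\nu e<\infty$ and $\pi_*\nu\le C\mu_Y$. Hence $\limsup\mathbb E_\nu\tau_\delta/n\le1/\mu(Y)$. ∎
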